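\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ha}{H_{\vec\phi}}
\newcommand{\Nb}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An energy-based uncertainty principle beyond the expected variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state of energy $E$ has expected variance $\Omega(E)$ with respect to a randomly `altered' version of a local Hamiltonian. Anshu proved this and asked whether it holds with high probability, and whether it extends to the quantiles of the energy distribution. We answer both questions for bounded-degree Hamiltonians whose terms are altered independently. For any fixed state, however entangled, the variance is $\Omega(E)$ except with probability $e^{-\Omega(E)}$. With the same order of failure probability, every window of width $w\geq1$ at an energy $u\geq E$ carries weight $O(w/\sqrt u)$. These bounds are optimal up to constants, which do not depend on the system size. Both follow from one inequality for high moments of the Loschmidt amplitude. As a consequence, a Grover-type step lowers the altered energy of any state by $\Omega(\sqrt E)$. We also show that logarithmically many pre-sampled Hamiltonians enforce the uncertainty principle on all constant-depth states of extensive energy, whereas linearly many are needed to enforce it on all states.
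\end{abstract}

\section{Introduction}

Many methods for preparing low-energy states rely on the spread of the current energy distribution. They make progress by moving weight towards its lower end, and they stall when the distribution is narrow. Anshu \cite{Anshu26} proposed to escape such states by changing the Hamiltonian. Given a sum $H=\sum_i h_i$ of non-negative local terms, he adds a random penalty inside the range of each $h_i$. The resulting altered Hamiltonian $\Ha$ has the same zero-energy space as $H$. His main theorem is the uncertainty principle
\begin{equation}
\label{eq:anshu}
\expec_{\vec\phi}\Var_\psi(\Ha)=\Omega(1)\Tr(H\psi)\qquad\text{for every state }\psi .
\end{equation}

An algorithm needs more than Equation \ref{eq:anshu} provides. The expectation could be dominated by rare choices of $\vec\phi$. Even a large variance could come from a small amount of weight far from the mean, with the rest sitting on a single eigenvalue. For these reasons, \cite[Section 4, item 2]{Anshu26} asks for a variance bound that holds with high probability, and for control of the quantiles. The difficulty is that $\psi$ is arbitrary, so no decay of correlations is available, and that the terms of $\Ha$ do not commute.

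We resolve both questions by bounding the Fourier transform of the energy distribution. Theorem \ref{theo:echo} shows that for all $t$ up to a constant,
\[
\Big(\expec_{\vec\phi}\big|\Tr(\psi e^{\iota t\Ha})\big|^{p}\Big)^{1/p}\leq\Tr\big(\psi e^{-\Omega(t^2)H_0}\big),\qquad p=\Theta(1/t^2),
\]
where $H_0$ is the sum of the projectors onto the ranges of the $h_i$. The large exponent $p$ is what produces exponentially small failure probabilities. The limit $t\to0$ gives variance $\Omega(E)$ with probability $1-e^{-\Omega(E)}$, where $E=\Tr(H\psi)$ (Theorem \ref{theo:var}). Integrating over $t$ shows that the energy distribution is as spread out as a sum of $\Omega(E)$ independent bits, down to windows of constant width (Theorem \ref{theo:anti}). Section \ref{sec:algorithm} applies these bounds to the alternating algorithms of \cite{Anshu26}.

We use two assumptions that Equation \ref{eq:anshu} does not need. Each term overlaps a bounded number of others, and the penalties are mutually independent, where \cite{Anshu26} asks only for pairwise independence. Theorem \ref{theo:anti} is false if either is dropped (Remark \ref{rem:sharp}). Our results concern the energy distribution seen in one step, and we do not prove that the alternating algorithms converge.

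\subsection{Related work}

The energy distribution of a state with decaying correlations and extensive variance is close to a Gaussian. The Berry--Esseen bounds of \cite{CBGAS26} make this quantitative, and for product states they build on the cluster expansion of the Loschmidt amplitude in \cite{WA23}. We assume nothing about the state, and we obtain the spread from the randomness of the Hamiltonian.

The closest classical result is due to Rao and Yehudayoff \cite{RY18}, who sharpened a theorem of Chakrabarti and Regev \cite{CR12}. They show that if $Y$ is uniform on a subset of $\{\pm1\}^n$ of size $2^{\Omega(n)}$, then for all but an exponentially small fraction of sign vectors $x$, the sum $\sum_i x_iY_i$ takes each value with probability $O(1/\sqrt n)$. Theorem \ref{theo:anti} is a non-commutative counterpart, in which quantum uncertainty takes the place of the entropy assumption. We follow their passage from Fourier bounds to small windows. Their Fourier bound reveals the coordinates of $Y$ one by one, which we cannot do for non-commuting terms. Ours comes from Beckner's complex hypercontractive inequality \cite{Beckner75}.

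The expansion into clusters of words that we use is in the style of \cite{Hastings06,KGKRE14}. Conjugation by imaginary-time evolution as a way to compare energy distributions is from \cite{AKL16}. We need versions of both tools whose errors scale with the energy of the state and not with the number of terms.

\section{Energy-based uncertainty principle}
\label{sec:principle}

\subsection{Local Hamiltonian families}

Let $H=\sum_{i=1}^m h_i$ and $H_0=\sum_{i=1}^m\Pi_i$. Here $h_i$ and the projector $\Pi_i$ act on a set $S_i$ of qudits of total dimension at most $d$, and $a\Pi_i\preceq h_i\preceq b\Pi_i$ with $a>0$. As in \cite{Anshu26}, we assume that the rank $d_i$ of $\Pi_i$ on $S_i$ is at least $2$, and we set
\begin{equation}
\label{eq:altered}
\Ha=H+\sum_{i=1}^m d_i\phi_i ,
\end{equation}
where $\phi_i$ is a random rank-one projector on $S_i$ inside the range of $\Pi_i$. The $\phi_i$ are mutually independent. Each is drawn from a $2$-design, such as the Haar measure, so that on the range of $\Pi_i$
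\[
\expec\,\phi_i=\frac{\id}{d_i},\qquad \expec\,\phi_i\otimes\phi_i=\frac{\id+\mathrm{Swap}}{d_i(d_i+1)} .
\]

Two distinct indices are \emph{adjacent} if their sets $S_i$ intersect. We assume that this graph has degree at most $D$, and we write $\Nb(i)$ for $i$ together with its neighbours. All constants, including $c,C>0$ whose values may change from line to line, depend only on $a,b,d,D$. There may be further qudits, of any dimension, on which no term acts. For a random variable $f$ we write $\|f\|_p=(\expec|f|^p)^{1/p}$, and $\iota$ is the imaginary unit.

Our main theorem says that the Loschmidt amplitude decays like a Gaussian, at a rate given by the energy, and that it does so in a very high moment.

\begin{theorem}
\label{theo:echo}
There are constants $\beta,\gamma>0$ and $0<t_0\leq\min(1,\sqrt\beta)$ such that for all vectors $x,y$, all $0<|t|\leq t_0$ and $p=\beta/t^2$,
\[
\big\|\bra{y}e^{\iota t\Ha}\ket{x}\big\|_p\leq\big\|e^{-\gamma t^2H_0}x\big\|\,\big\|e^{-\gamma t^2H_0}y\big\| .
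\]
In particular, by purification, $\|\Tr(\psi e^{\iota t\Ha})\|_p\leq\Tr(\psi e^{-2\gamma t^2H_0})$ for every possibly mixed state $\psi$.
\end{theorem}

The proof keeps the randomness only on a set of non-overlapping terms. These terms give a gain of order $t^2$ per excitation, while their interaction with the other terms costs only order $t^3$ per excitation. We state the two ingredients first. For an independent set $T$ of the graph, define
\[
v_j=d_j\phi_j-\Pi_j,\qquad V_T=\sum_{j\in T}v_j,\qquad N_T=\sum_{j\in T}\Pi_j,\qquad \Pi_T=\prod_{j\in T}\Pi_j .
\]
The operators $V_T$ and $N_T$ commute. The first lemma, proved in Appendix \ref{append:disjoint}, supplies the gain.

\begin{lemma}
\label{lem:disjoint}
Let $\alpha=1/96$ and $F_T=e^{2\alpha t^2N_T}e^{\iota tV_T}$. There is a constant $\beta>0$ such that for all $t>0$ below a constant, all independent sets $T$ and all vectors $x,y$,
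\[
\big\|\bra yF_T\ket x\big\|_{\beta/t^2}\leq\|x\|\,\|y\| .
\]
\end{lemma}

The second lemma, proved in Appendix \ref{append:compare}, measures various operators against $H_0$. Put $J=b+d$. Call $A=\sum_iA_i$ \emph{admissible} if each $A_i$ is hermitian, acts on $S_i$, and satisfies $A_i=\Pi_iA_i\Pi_i$ and $\|A_i\|\leq J$. The operators $H_0$, $N_T$ and $\Ha$ are admissible.

\begin{lemma}
\label{lem:compare}
There are constants $\eta,\kappa>0$ such that the following hold for all $0\leq s\leq\eta$ and all vectors $x$.
\begin{enumerate}
\item[(i)] If $A,B,B'$ are admissible and $Y=e^{zB}e^{z'B'}$ with complex $|z|,|z'|\leq\eta$, then $\|e^{sA}Yx\|\leq\|Ye^{2JsH_0}x\|$.
\item[(ii)] $\sum_Q s^{|Q|}\Pi_Q\preceq e^{CsH_0}$, where $Q$ ranges over all independent sets, including the empty one.
\item[(iii)] If $I$ is a uniformly random independent set, then $\expec_I\|e^{-sN_I}x\|^2\leq\|e^{-\kappa sH_0}x\|^2$.
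\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:echo}]
Exchanging $x$ and $y$ reverses the sign of $t$, so let $t>0$. Throughout, $t$ is below a small enough constant.

\medskip\noindent\textbf{Splitting the evolution.}
Fix an independent set $I$ and condition on all $\phi_i$ with $i\notin I$. Write $V=V_I$, $N=N_I$ and $\Ha=K+V$. Then $K=\sum_ik_i$ is a fixed admissible operator, with $k_i=h_i+\Pi_i$ for $i\in I$ and $k_i=h_i+d_i\phi_i$ otherwise. For $\Lambda\subseteq[m]$, let $K_\Lambda=\sum_{i\in\Lambda}k_i$ and
\begin{equation}
\label{eq:Z}
Z^\Lambda=e^{-\iota tK_\Lambda/2}\,e^{\alpha t^2N}\,e^{\iota t(K_\Lambda+V)}\,e^{\alpha t^2N}\,e^{-\iota tK_\Lambda/2}.
\end{equation}
Then
\begin{equation}
\label{eq:split}
\bra ye^{\iota t\Ha}\ket x=\bra{y_1}Z^{[m]}\ket{x_1},\qquad x_1=e^{\iota tK/2}e^{-\alpha t^2N}x,\qquad y_1=e^{-\iota tK/2}e^{-\alpha t^2N}y .
\end{equation}
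The vectors $x_1,y_1$ do not depend on the remaining randomness. Multiplying out the exponentials gives
\begin{equation}
\label{eq:secondorder}
Z^\Lambda=\id+\iota tV+t^2\big(2\alpha N-\tfrac12V^2\big)+(\text{terms of degree at least $3$ in $t$}),
\end{equation}
so the terms of degree at most $2$ are the same for every $\Lambda$.

\medskip\noindent\textbf{Expansion into clusters.}
By inclusion--exclusion,
\[
Z^{[m]}=\sum_{\Lambda\subseteq[m]}\Delta^\Lambda,\qquad \Delta^\Lambda=\sum_{\Lambda'\subseteq\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}Z^{\Lambda'} .
\]
Join two indices if their distance in the graph is at most $3$, and call a non-empty set that is connected in this sense a \emph{cluster}. For a cluster $\Gamma$, let $\Gamma^+$ be $\Gamma$ together with all its neighbours that lie in $I$. Note that $|\Gamma^+|\leq(D+1)|\Gamma|$.

Split $\Lambda$ into its maximal clusters, and let $T$ be the set of indices of $I$ that lie in none of the sets $\Gamma^+$. The different sets $\Gamma^+$, and the different indices of $T$, act on pairwise disjoint sets of qudits. Hence every $Z^{\Lambda'}$ with $\Lambda'\subseteq\Lambda$ factorizes over them, and so does the alternating sum:
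\[
\Delta^\Lambda=F_T\prod_\Gamma\Delta_\Gamma .
\]
Here $\Delta_\Gamma$ is defined like $\Delta^\Gamma$, but with $N$ and $V$ restricted to $I\cap\Gamma^+$.

Expand the five exponentials in $\Delta_\Gamma$ into words in the letters $k_i$ ($i\in\Gamma$) and $v_j,\Pi_j$ ($j\in I\cap\Gamma^+$). The alternating sum retains exactly the words that contain every $k_i$ with $i\in\Gamma$. Give each word the weight equal to the absolute value of its coefficient times the product of the norms of its letters. At a time $t_1\leq1$, the retained words have total weight at most
\[
(e^{2Jt_1}-1)^{|\Gamma|}\,e^{(J+1)t_1|I\cap\Gamma^+|}\leq\rho^{|\Gamma|},\qquad\rho:=(e^{2Jt_1}-1)\,e^{(J+1)(D+1)t_1}.
\]
Fix the constant $t_1$ so that $\rho\leq1/(2e(D+1)^3)$. By Equation \ref{eq:secondorder}, the terms of degree at most $2$ cancel in $\Delta_\Gamma$. For $t\leq t_1$, the remaining words therefore have total weight at most
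\[
w_\Gamma:=(t/t_1)^3\rho^{|\Gamma|}.
\]
A letter with index $i$ is unchanged by multiplication with $\Pi_i$ on either side. Grouping the words by the indices of their first and last letters, we get
\begin{equation}
\label{eq:firstlast}
\Delta_\Gamma=\sum_{i,i'\in\Gamma^+}\Pi_iM_{\Gamma,i,i'}\Pi_{i'},\qquad\|M_{\Gamma,i,i'}\|\leq w_\Gamma .
\end{equation}
The operator $M_{\Gamma,i,i'}$ acts on the qudits of $\Gamma^+$ and depends only on the $\phi_j$ with $j\in I\cap\Gamma^+$.

\medskip\noindent\textbf{Summing the expansion.}
We have written $Z^{[m]}$ as a sum over \emph{configurations}. A configuration is a set $\Lambda$ together with a pair $i_\Gamma,i'_\Gamma\in\Gamma^+$ for each of its maximal clusters. The sets $Q=\{i_\Gamma\}$ and $Q'=\{i'_\Gamma\}$ are independent sets. The configuration contributes
\[
\bra{y_1}\Pi_Q\,F_T\Big(\prod_\Gamma M_{\Gamma,i_\Gamma,i'_\Gamma}\Big)\Pi_{Q'}\ket{x_1}.
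\]
Once we also condition on the $\phi_j$ with $j\in I\setminus T$, only $F_T$ is random. By Lemma \ref{lem:disjoint}, the $p$-norm of this contribution is at most $(\prod_\Gamma w_\Gamma)\|\Pi_Qy_1\|\|\Pi_{Q'}x_1\|$.

In a graph of degree at most $D'$, a vertex lies in at most $(eD')^\ell$ connected sets of size $\ell$. We apply this standard bound with $D'=(D+1)^3$. A cluster with $i\in\Gamma^+$ meets $\Nb(i)$, so for every $i$,
\[
\sum_{\Gamma:\,i\in\Gamma^+}|\Gamma^+|\,w_\Gamma\leq(D+1)^2(t/t_1)^3\sum_{\ell\geq1}\ell\,2^{-\ell}=2(D+1)^2(t/t_1)^3=:s .
\]
A configuration is determined by $Q$ and the choice of $(\Gamma,i'_\Gamma)$ for each element of $Q$. Thus the sum of $\prod_\Gamma w_\Gamma$ over the configurations with a given $Q$ is at most $s^{|Q|}$, and likewise for $Q'$. The triangle inequality, Cauchy--Schwarz and Lemma \ref{lem:compare}(ii) now give
\[
\big\|\bra{y_1}Z^{[m]}\ket{x_1}\big\|_p\leq\Big(\sum_Qs^{|Q|}\|\Pi_Qy_1\|^2\Big)^{1/2}\Big(\sum_{Q'}s^{|Q'|}\|\Pi_{Q'}x_1\|^2\Big)^{1/2}\leq\big\|e^{Ct^3H_0}y_1\big\|\,\big\|e^{Ct^3H_0}x_1\big\| .
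\]
Apply Lemma \ref{lem:compare}(i) with $A=H_0$ and $Y=e^{\pm\iota tK/2}e^{-\alpha t^2N}$, and drop the unitary factor of $Y$. With Equation \ref{eq:split}, this yields
\begin{equation}
\label{eq:fixedI}
\big\|\bra ye^{\iota t\Ha}\ket x\big\|_p\leq\big\|e^{-\alpha t^2N_I}e^{Ct^3H_0}y\big\|\,\big\|e^{-\alpha t^2N_I}e^{Ct^3H_0}x\big\| .
\end{equation}
The right side does not involve the $\phi_i$ on which we conditioned, so the bound also holds without the conditioning.

\medskip\noindent\textbf{Averaging over $I$.}
The left side of Equation \ref{eq:fixedI} is now independent of $I$. Average the right side over a uniformly random independent set. By Cauchy--Schwarz and Lemma \ref{lem:compare}(iii), the average is at most
\[
\big\|e^{(Ct^3-\kappa\alpha t^2)H_0}y\big\|\,\big\|e^{(Ct^3-\kappa\alpha t^2)H_0}x\big\| .
\]
Taking $\gamma=\kappa\alpha/2$ and $t_0\leq\gamma/C$ proves the theorem.
\end{proof}

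\subsection{Variance and spectral weight}

We first obtain the high-probability form of Equation \ref{eq:anshu}.

\begin{theorem}
\label{theo:var}
For every state $\psi$, with $E=\Tr(H\psi)$,
\[
\expec_{\vec\phi}\,e^{-\frac\beta2\Var_\psi(\Ha)}\leq e^{-2\beta\gamma E/b},\qquad\text{and hence}\qquad
\Pr_{\vec\phi}\Big[\Var_\psi(\Ha)\leq\frac{2\gamma}{b}E\Big]\leq e^{-\beta\gamma E/b}.
\]
\end{theorem}

\begin{proof}
Raise the last inequality of Theorem \ref{theo:echo} to the power $p=\beta/t^2$, and let $t\to0$ with the system fixed. Since $|\Tr(\psi e^{\iota t\Ha})|^2=1-t^2\Var_\psi(\Ha)+O(t^4)$, the left side tends to $\expec\,e^{-\beta\Var_\psi(\Ha)/2}$ by bounded convergence. The right side tends to $e^{-2\beta\gamma\Tr(H_0\psi)}$, and $\Tr(H_0\psi)\geq E/b$. The tail bound is Markov's inequality.
\end{proof}

By Jensen's inequality, the first bound contains Equation \ref{eq:anshu} for the families considered here. We now turn to the whole distribution. Let $\mu_{\vec\phi}$ be the law of the outcome when $\Ha$ is measured in $\psi$. In the next theorem $E$ is a free parameter, and the window may be chosen after seeing $\vec\phi$.

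\begin{theorem}
\label{theo:anti}
For every state $\psi$ and every $E\geq1$, with probability at least $1-Ce^{-cE}$ over $\vec\phi$,
\[
\mu_{\vec\phi}\big([u,u+w]\big)\leq\frac{Cw}{\sqrt u}\qquad\text{for all }u\geq E\text{ and all }w\geq1 .
\]
\end{theorem}

\begin{proof}
It suffices to show that, with probability at least $1-e^{-cE}$, every unit window in $[E,\infty)$ has weight at most $C/\sqrt E$. Indeed, we can apply this to $E,2E,4E,\ldots$, take a union bound, and cover $[u,u+w]$ by at most $2w$ unit windows.

Let $x$ be a purification of $\psi$, and put $E_1=E/(4J)$. Write $x=x_<+x_>$, where $x_<$ is the component on eigenvalues of $H_0$ below $E_1$. Let $P$ be the spectral projector of $\Ha$ for a window in $[E,\infty)$. Lemma \ref{lem:compare}(i) with $Y=\id$ shows that for every $\vec\phi$,
\[
\|Px_<\|\leq e^{-\eta E}\|e^{\eta\Ha}x_<\|\leq e^{-\eta E}\|e^{2J\eta H_0}x_<\|\leq e^{-\eta E/2}.
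\]
So it remains to bound $\|Px_>\|^2$.

Let $f(t)=\bra{x_>}e^{\iota t\Ha}\ket{x_>}$. Theorem \ref{theo:echo} gives $\|f(t)\|_p\leq e^{-2\gamma t^2E_1}$. By Markov's inequality for $|f(t)|^p$,
\[
\Pr\big[|f(t)|>e^{-\gamma t^2E_1}\big]\leq e^{-p\gamma t^2E_1}=e^{-\beta\gamma E_1}\qquad(0<|t|\leq t_0).
\]
This probability bound does not depend on $t$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-\beta\gamma E_1/2}$ the times at which $|f(t)|>e^{-\gamma t^2E_1}$ have measure at most $2t_0e^{-\beta\gamma E_1/2}$. As $|f|\leq1$, we then have
\[
\int_{-t_0}^{t_0}|f(t)|\,dt\leq\sqrt{\frac{\pi}{\gamma E_1}}+2t_0e^{-\beta\gamma E_1/2}\leq\frac C{\sqrt E}.
\]
Finally, the Fej\'er kernel $\int_{-t_0}^{t_0}(1-|t|/t_0)e^{\iota t\xi}dt$ is non-negative for all real $\xi$, and is at least $t_0/2$ for $|\xi|\leq1$. Substituting $\xi=\Ha-u$ shows that $\|Px_>\|^2\leq\frac2{t_0}\int_{-t_0}^{t_0}|f(t)|\,dt$ for every window $[u,u+1]$ at once.
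\end{proof}

If each $\Pi_i$ is the identity on $S_i$, then the $h_i$ are arbitrary bounded terms up to a shift, and $\Ha$ is a disordered spin Hamiltonian. In this case the theorem says that, with probability $1-Ce^{-cm}$, a given state has weight $O(1/\sqrt m)$ in every unit window.

\begin{remark}
\label{rem:sharp}
The bounds are sharp, and the assumptions are needed. Take $m$ qubits with $h_i=\Pi_i$ the identity on qubit $i$, and let $\phi_i$ be uniform over the six Pauli eigenstates. Every state has energy $m$.
\begin{enumerate}
\item \textbf{Failure probability.} The state $\ket0^{\otimes m}$ is an eigenstate of $\Ha$ with probability $3^{-m}$. So the failure probabilities cannot be improved beyond $e^{-O(E)}$, and for a fixed $\gamma$ the exponent $p$ must be $O(1/t^2)$.
\item \textbf{Window size.} The spectrum of $\Ha$ consists of integers in $[m,3m]$, and $\ket0^{\otimes m}$ has variance at most $m$. By Chebyshev's inequality, some single eigenvalue has weight $\Omega(1/\sqrt m)$. So the rate $1/\sqrt u$ is optimal, and $w$ cannot be taken arbitrarily small.
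\item \textbf{Independence.} The pairwise independent families of \cite{Anshu26} can have only $O(m)$ members. An eigenstate of the most likely member then has zero variance with probability $\Omega(1/m)$.
\item \textbf{Degree.} If all $m$ terms act on the same qubit, then $\Ha$ has at most two eigenvalues. They are at least $m$, and one of them has weight at least $1/2$.
\end{enumerate}
\end{remark}

\section{Consequences for alternating minimization}
\label{sec:algorithm}

\subsection{Grover-type energy improvement}

The Grover-type step of \cite[Section 3.2]{Anshu26} uses fixed-point amplitude amplification \cite{YLC14} to project onto a lower part of the spectrum of $\Ha$ that has constant weight. An energy drop of order $\sqrt E$ is suggested there on heuristic grounds. We can now prove it, provided that the cut is made at the median. Let $E_{av}=\bra\psi\Ha\ket\psi$, and let $\theta$ be the smallest number with $\mu_{\vec\phi}((-\infty,\theta])\geq1/2$.

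\begin{corollary}
\label{cor:grover}
Let $\ket\psi$ be any state with $E=\bra\psi H\ket\psi\geq C$. With probability at least $1-Ce^{-cE}$, both of the following hold.
\begin{enumerate}
\item[(i)] The weight of $\mu_{\vec\phi}$ at or below $\max(\theta,E_{av})-c\sqrt E$ is at least $0.4$.
\item[(ii)] The normalized projection $\ket{\psi'}$ of $\ket\psi$ onto eigenvalues of $\Ha$ at most $\theta$ satisfies $\bra{\psi'}\Ha\ket{\psi'}\leq E_{av}-c\sqrt E$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $E_{av}\geq E$ because $\Ha\succeq H$. If $\theta\leq E/2$, then $\theta\leq E_{av}-E/2$ and both claims follow. Suppose that $\theta>E/2$. Apply Theorem \ref{theo:anti} with threshold $E/4$, and choose $w=c\sqrt E$ with $1\leq w\leq E/4$ so that $[\theta-w,\theta]$ and $[\theta,\theta+w]$ each have weight at most $0.1$. The first window gives (i).

For (ii), let $X$ have law $\mu_{\vec\phi}$, and let $E'=\expec[X\mid X\leq\theta]\leq\theta$ be the energy of $\ket{\psi'}$. Since $\Pr[X\geq\theta]\geq1/2$, the second window gives $\Pr[X>\theta+w]\geq0.4$. Hence $E_{av}-E'=\expec[(X-E')\mathbf 1_{X>\theta}]\geq0.4w$.
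\end{proof}

The quantile question of \cite{Anshu26} is phrased in terms of weight $0.01$ below $E_{av}$ alone. In that form it has a negative answer for some states, so the median in (i) cannot be omitted. Take $m$ qutrits, let $h_i=\Pi_i$ project onto the span of $\ket1,\ket2$ on qutrit $i$, and let
\[
\ket\psi=\sqrt{0.001}\,\ket0^{\otimes m}+\sqrt{0.999}\,\ket1^{\otimes m}.
\]
For every $\vec\phi$, the second component has some mean $M\geq m$ and variance at most $m$, while $E_{av}=0.999M$. The weight at or below $E_{av}$ is therefore $0.001+O(1/m)$.

\subsection{The number of altered Hamiltonians}

Algorithm 2 of \cite{Anshu26} samples $r$ altered Hamiltonians once and then reuses them. Its state depends on the samples, so a bound for a fixed state does not apply. An exponentially small failure probability lets us handle this dependence by a union bound.

\begin{corollary}
\label{cor:reuse}
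Let $\mathcal F$ be a finite set of states, each with $\Tr(H\psi)\geq E\geq C$. Draw $r\geq C(1+E^{-1}\log|\mathcal F|)$ altered Hamiltonians independently. With probability at least $1-e^{-crE}$, every state in $\mathcal F$ has variance at least $cE$ for at least half of them.
\end{corollary}

\begin{proof}
By Theorem \ref{theo:var}, one sample fails for one state with probability at most $e^{-c_1E}$, for a constant $c_1$. The probability that some state fails for more than $r/2$ samples is at most $|\mathcal F|\,2^re^{-c_1rE/2}\leq e^{-c_1rE/4}$.
\end{proof}

For example, take $n$ qubits, $m=O(n)$ terms, and all outputs of depth-$L$ circuits of two-qubit gates with energy at least $\eps n$. Discretizing the gates gives a $1/m^2$-net of these states of size $(nL)^{O(nL)}$. Moving a state by $1/m^2$ changes its energy and variances by $O(1)$. Thus, for large $n$, $r=O(\eps^{-1}L\log(nL))$ samples serve all these states at once, however the circuit is chosen.

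Some restriction on the states is necessary, as the next theorem shows.

\begin{theorem}
\label{theo:many}
For any altered Hamiltonians $H^{(1)},\ldots,H^{(r)}$ there is a pure state $\psi$ with
\[
\Tr(H\psi)\geq cm\qquad\text{and}\qquad\frac1r\sum_{k=1}^r\Var_\psi(H^{(k)})\leq C\sqrt{rm}.
\]
\end{theorem}

\begin{proof}
Let $\operatorname{tr}$ be the normalized trace, and give operators the inner product $\langle A,B\rangle=\operatorname{tr}(A^\dagger B)$, with norm $\|\cdot\|_{\operatorname{tr}}$. Start from a uniformly random basis state. Measure $H^{(1)},\ldots,H^{(r)}$ in turn, using the Kraus operators
\[
M_k(\xi)=(2\pi\sigma^2)^{-1/4}e^{-(H^{(k)}-\xi)^2/(4\sigma^2)},\qquad\xi\in\mathbb R .
\]
Let $\xi_k$ be the outcomes and $\psi$ the final pure state. Averaged over its outcome, the $k$-th measurement is the unital channel $\mathcal D_k=\exp(-\mathrm{ad}_{H^{(k)}}^2/(8\sigma^2))$. This is a positive semidefinite contraction for our inner product. In particular, the average state is always maximally mixed.

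Fix $k$, and put $A=H^{(k)}$ and $\mathcal D=\mathcal D_{k+1}\cdots\mathcal D_r$. The integrals of $M_k(\xi)^2$ against $1,\xi,\xi^2$ are $\id$, $A$ and $A^2+\sigma^2$. Therefore
\[
\expec\Var_\psi(A)\leq\expec\Tr\big(\psi(A-\xi_k)^2\big)=\int\operatorname{tr}\big(M_k(\xi)^2\,\mathcal D((A-\xi)^2)\big)d\xi=\sigma^2+2\Theta,\qquad\Theta:=\langle A,A-\mathcal DA\rangle .
\]
We bound $\Theta$ as in the proof of the quantum union bound in \cite{OV22}. Let $A_l=\mathcal D_{l+1}\cdots\mathcal D_rA$, so that $\Theta=\sum_{l>k}\langle A,(1-\mathcal D_l)A_l\rangle$. Since $1-\mathcal D_l\preceq1-\mathcal D_l^2$, a telescoping sum gives
\[
\sum_{l>k}\langle A_l,(1-\mathcal D_l)A_l\rangle\leq\|A\|_{\operatorname{tr}}^2-\|\mathcal DA\|_{\operatorname{tr}}^2\leq2\Theta .
\]
By Cauchy--Schwarz,
\[
\Theta\leq2\sum_{l>k}\langle A,(1-\mathcal D_l)A\rangle\leq\frac1{4\sigma^2}\sum_{l>k}\big\|[H^{(l)},A]\big\|_{\operatorname{tr}}^2\leq\frac{Crm}{\sigma^2}.
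\]
The last step holds because each commutator is a sum of $O(m)$ bounded traceless local terms, each orthogonal to all but $O(1)$ of the others. With $\sigma^2=\sqrt{rm}$, the expected average variance is at most $C\sqrt{rm}$.

The energy $\Tr(H\psi)$ lies in $[0,bm]$ and has mean $\operatorname{tr}H\geq2am/d$. So it is at least $am/d$ with constant probability. Markov's inequality for the average variance now gives an outcome with both properties.
\end{proof}

Consequently, a list of $r$ Hamiltonians can satisfy Equation \ref{eq:anshu} for all states only if $r=\Omega(m)$. The linear size of the families in \cite{Anshu26} is thus optimal.

\section{Discussion}

We have shown that random alteration spreads the whole energy distribution of an arbitrary state, at the optimal scale and with the optimal probability. Some questions remain.

\begin{enumerate}
\item \textbf{Convergence:} Corollary \ref{cor:grover} lowers the energy with respect to $\Ha$. It does not say how much of this drop survives when the Hamiltonian is changed. That is governed by the correlation measure of \cite[Section 3.2]{Anshu26}, which we do not bound.

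\item \textbf{Local variance:} Variational updates are driven by local commutators, which can vanish even when the variance is large. Corollary \ref{cor:reuse} concerns the variance, and an analogue for these commutators would need a warm start or a similar assumption.

\item \textbf{Sparse families:} The sparse alterations of \cite[Appendix B]{Anshu26} have variance of order $E^2$. It is natural to ask whether they spread the distribution over a range of order $E$. Our expansion uses locality and does not apply to them.

\item \textbf{Dependence on the degree:} Our constants are exponential in $D$. Remark \ref{rem:sharp} shows that some dependence is needed, but we do not know the correct one.
\end{enumerate}

\appendix

\section{High moments for non-overlapping terms}
\label{append:disjoint}

We use the following inequality, which is Beckner's two-point inequality together with its tensorization \cite{Beckner75}. Let $1<q\leq2$, $1/q+1/q'=1$ and $\omega=\iota\sqrt{q-1}$. For all complex coefficients $\hat g(S)$ and independent uniform signs $\eps_j$,
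\begin{equation}
\label{eq:beckner}
\Big\|\sum_S\omega^{|S|}\hat g(S)\prod_{j\in S}\eps_j\Big\|_{q'}\leq\Big\|\sum_S\hat g(S)\prod_{j\in S}\eps_j\Big\|_q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:disjoint}]
For $R\subseteq T$, let $P_R=\Pi_R\prod_{j\in T\setminus R}(\id-\Pi_j)$. These orthogonal projectors sum to the identity and commute with $F_T$. On the range of $P_R$, the operator $F_T$ acts as $e^{t^2|R|/48}e^{\iota tV_R}$. Since $\sum_R\|P_Rx\|\|P_Ry\|\leq\|x\|\|y\|$, it suffices to prove
\begin{equation}
\label{eq:allexcited}
\big\|\bra ye^{\iota tV_R}\ket x\big\|_{\beta/t^2}\leq e^{-t^2|R|/48}
\end{equation}
for unit vectors $x,y$ in the range of $\Pi_R$. From now on we restrict each $S_j$, $j\in R$, to the range of $\Pi_j$.

Let $L\geq2d$ be a large constant, to be chosen, and set
\[
\beta=L^{-2},\qquad\tau=Lt,\qquad q=1+\tau^2,\qquad q'=1+\tau^{-2}.
\]
We take $t$ small in terms of $L$, and in particular $q'\geq3$. As $q'\geq\beta/t^2$, it is enough to bound the $q'$-norm.

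\medskip\noindent\textbf{Introducing signs.}
Draw two independent copies $v_j^+,v_j^-$ of $v_j$ and a uniform sign $\eps_j$. Then $v_j^{\eps_j}$ has the law of $v_j$. Put $W_j=(v_j^+-v_j^-)/2$, so that $\|W_j\|\leq d/2$. Define a hermitian $X_j$, using the principal logarithm, and a unitary $U_j$ by
\[
e^{2\iota X_j}=e^{-\iota tv_j^-}e^{\iota tv_j^+},\qquad U_j=e^{\iota tv_j^-}e^{\iota X_j}.
\]
Then $X_j=tW_j+O(t^2)$ and $U_j=\id+O(t)$. We also have the exact identity
\[
e^{\iota tv_j^{\eps_j}}=U_j(\cos X_j+\iota\eps_j\sin X_j).
\]
Condition on all the $v_j^\pm$, and let $f(\eps)=\bra y\bigotimes_je^{\iota tv_j^{\eps_j}}\ket x$. Define
\[
g(\eps)=\bra y\bigotimes_{j\in R}U_jB_j\ket x,\qquad B_j=\cos X_j+\eps_j\tau^{-1}\sin X_j .
\]
The function $f$ is obtained from $g$ by multiplying each coefficient $\hat g(S)$ by $(\iota\tau)^{|S|}$. Equation \ref{eq:beckner} and H\"older's inequality give
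\begin{equation}
\label{eq:holder}
\expec_\eps|f|^{q'}\leq\|g\|_q^{q'}\leq\|g\|_1^{q'-2}\,\|g\|_2^2 .
\end{equation}

\medskip\noindent\textbf{The two norms of $g$.}
For small $t$ we have $\cos X_j\succeq\frac12\id$ and $\|\tau^{-1}\sin X_j\|\leq d/L\leq\frac12$. So $B_j\succeq0$, and $\expec_\eps B_j=\cos X_j$. Applying Cauchy--Schwarz to the positive form $\bigotimes_jB_j$, and then to the average over $\eps$, we get
\[
\|g\|_1\leq\bra x\bigotimes_j\cos X_j\ket x^{1/2}\;\bra y\bigotimes_jU_j(\cos X_j)U_j^\dagger\ket y^{1/2}.
\]
The arithmetic--geometric mean inequality and Jensen's inequality then give
\[
\|g\|_1^{q'-2}\leq\frac12\bra x\bigotimes_j\mathcal C_j\ket x+\frac12\bra y\bigotimes_jU_j\mathcal C_jU_j^\dagger\ket y,\qquad\mathcal C_j=(\cos X_j)^{q'-2}.
\]
Both $\mathcal C_j$ and $U_j\mathcal C_jU_j^\dagger$ equal $e^{-W_j^2/(2L^2)}+O(t)$. Here and below, $O(t)$ may depend on $L$ and $d$.

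For the second norm we use two copies of the system:
\[
\|g\|_2^2=(\bra y\otimes\bra x)\bigotimes_j\mathcal E_j\,(\ket x\otimes\ket y),\qquad\mathcal E_j=\expec_{\eps_j}\big[U_jB_j\otimes B_jU_j^\dagger\big]=\id+\frac{W_j\otimes W_j}{L^2}+O(t).
\]

\medskip\noindent\textbf{Averaging over the designs.}
The right side of Equation \ref{eq:holder} is now bounded by the mean of two matrix elements, between fixed unit vectors, of tensor product operators on three copies of the system. The expectation over the $v_j^\pm$ factorizes over $j$. In both matrix elements, the $j$-th factor becomes
\begin{equation}
\label{eq:threecopies}
\id-\frac{\expec W_j^2\otimes\id\otimes\id}{2L^2}+\frac{\id\otimes\expec[W_j\otimes W_j]}{L^2}+O(d^4/L^4)+O(t).
\end{equation}
The design property and $\expec v_j=0$ give
\[
\expec W_j^2=\tfrac12\expec v_j^2=\frac{d_j-1}2\,\id,\qquad\expec[W_j\otimes W_j]=\tfrac12\expec[v_j\otimes v_j]=\frac{d_j\,\mathrm{Swap}-\id}{2(d_j+1)} .
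\]
The first three terms of Equation \ref{eq:threecopies} thus form a hermitian operator with eigenvalues
\[
1-\frac{(d_j-1)^2}{4(d_j+1)L^2}\qquad\text{and}\qquad1-\frac{d_j+1}{4L^2}.
\]
Since $d_j\geq2$, both lie in $[0,1-1/(12L^2)]$. Choose $L$ large, and then $t$ small, so that the two error terms have total norm at most $1/(24L^2)$. Each factor then has norm at most $1-1/(24L^2)$, and hence $\expec|f|^{q'}\leq e^{-|R|/(24L^2)}$. Finally, $L^2q'=L^2+t^{-2}\leq2t^{-2}$, which gives Equation \ref{eq:allexcited}.
\end{proof}

\section{Comparison with $H_0$}
\label{append:compare}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
We start with an estimate on conjugations. Let $Y$ be a product of at most three factors $e^{z_kB^{(k)}}$, with each $B^{(k)}$ admissible, and let $\zeta=\sum_k|z_k|$. We claim that if $\zeta$ is below a constant, then for all $x$,
\begin{equation}
\label{eq:conjugation}
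\big|\bra xYH_0Y^{-1}-H_0\ket x\big|\leq\tfrac12\bra xH_0\ket x .
\end{equation}

Consider an $\ell$-fold nested commutator of admissible operators with $H_0$. It is a sum over index sequences $(i_0,\ldots,i_\ell)$ in which each $i_k$ with $k\geq1$ equals or is adjacent to an earlier index. Each sequence contributes $2^\ell$ words of norm at most $J^\ell$. If a word starts with the index $i$ and ends with $i'$, its expectation in $x$ has absolute value at most
\[
J^\ell\|\Pi_ix\|\|\Pi_{i'}x\|\leq J^\ell\sum_{k=0}^\ell\|\Pi_{i_k}x\|^2 .
\]
For given $k$ and $i$, at most $\ell!(D+1)^\ell$ sequences have $i_k=i$. Indeed, there are $\ell!$ ways to assign an earlier position to each of the positions $1,\ldots,\ell$. The resulting tree has at most $(D+1)^\ell$ valid labellings once one label is fixed. So the expectation of the nested commutator is at most $(\ell+1)!\,(2J(D+1))^\ell\bra xH_0\ket x$ in absolute value.

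In the expansion of $YH_0Y^{-1}$, the coefficients of the $\ell$-fold commutators have absolute values summing to $\zeta^\ell/\ell!$. The left side of Equation \ref{eq:conjugation} is therefore at most $\sum_{\ell\geq1}(\ell+1)(2J(D+1)\zeta)^\ell\bra xH_0\ket x$. This proves the claim.

\medskip\noindent\textbf{Part (i).}
For $0\leq\sigma\leq s$, put $Y_\sigma=e^{\sigma A}Y$ and $x_\sigma=Y_\sigma e^{2J(s-\sigma)H_0}x$. Using $A\preceq JH_0$ and Equation \ref{eq:conjugation},
\[
\frac12\frac d{d\sigma}\|x_\sigma\|^2=\operatorname{Re}\bra{x_\sigma}A-2JY_\sigma H_0Y_\sigma^{-1}\ket{x_\sigma}\leq0 .
\]
Thus $\|x_s\|\leq\|x_0\|$, which is the assertion.

\medskip\noindent\textbf{Part (ii).}
Let $I$ be a uniformly random independent set and $\delta=2^{-(D+1)}$. For an independent set $Q$, consider the map
\begin{equation}
\label{eq:insert}
I\longmapsto\Big(I\setminus\bigcup_{j\in Q}\Nb(j)\Big)\cup Q .
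\end{equation}
It produces an independent set containing $Q$, and it is at most $\delta^{-|Q|}$-to-one. Hence $\Pr[Q\subseteq I]\geq\delta^{|Q|}$, and
\[
\sum_Qs^{|Q|}\Pi_Q\preceq\expec_I\prod_{j\in I}\Big(\id+\frac s\delta\Pi_j\Big)\preceq\expec_I\,e^{sN_I/\delta}\preceq e^{2JsH_0/\delta}.
\]
The last step is part (i) with $A=N_I$, $Y=\id$ and $s/(2\delta)$ in place of $s$, after decreasing $\eta$.

\medskip\noindent\textbf{Part (iii).}
For $0\leq\sigma\leq s$, put $x_I=e^{-\sigma N_I}e^{-\kappa(s-\sigma)H_0}x$. We show that $\expec_I\|x_I\|^2$ does not increase with $\sigma$. Its values at $\sigma=s$ and $\sigma=0$ are the two sides of (iii). By Equation \ref{eq:conjugation} with $Y=e^{-\sigma N_I}$,
\begin{equation}
\label{eq:derivative}
\frac12\frac d{d\sigma}\expec_I\|x_I\|^2\leq-\expec_I\bra{x_I}N_I\ket{x_I}+2\kappa\,\expec_I\bra{x_I}H_0\ket{x_I}.
\end{equation}

Fix $j$, and let $I'$ be the image of $I$ under Equation \ref{eq:insert} with $Q=\{j\}$. Then $x_{I'}=e^{-\sigma\Pi_j}e^{\sigma N_{I\cap\Nb(j)}}x_I$. Moreover,
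\[
\big\|(e^{\sigma N_{I\cap\Nb(j)}}-\id)x_I\big\|\leq C\sigma\sum_{i\in\Nb(j)}\|\Pi_ix_I\| .
\]
It follows that
\[
\|\Pi_jx_I\|^2\leq C\|\Pi_jx_{I'}\|^2+C\sigma^2\sum_{i\in\Nb(j)}\|\Pi_ix_I\|^2 .
\]
The map $I\mapsto I'$ is at most $\delta^{-1}$-to-one and $j\in I'$, so $\expec_I\|\Pi_jx_{I'}\|^2\leq\delta^{-1}\expec_I[\mathbf 1_{j\in I}\|\Pi_jx_I\|^2]$. Summing over $j$,
\[
\expec_I\bra{x_I}H_0\ket{x_I}\leq C_1\,\expec_I\bra{x_I}N_I\ket{x_I}+C_1\sigma^2\,\expec_I\bra{x_I}H_0\ket{x_I},
\]
where $C_1$ does not depend on $\kappa$. If $C_1\eta^2\leq1/2$, the last term can be absorbed into the left side. With $\kappa=1/(4C_1)$, the right side of Equation \ref{eq:derivative} is then at most $0$.
\end{proof}

\end{document}
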